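\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\p}{{\mathfrak p}}
\newcommand{\pf}{\noindent{\sl Proof.} }
\newcommand{\qed}{\hfill$\square$\medskip}

\title{Symmetries of Riemann surfaces carrying uniform dessins}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We remove the hypothesis of normality from the theorem of Jones, Singerman and Watson characterising symmetric quasiplatonic Riemann surfaces. For a surface uniformised by any torsion-free subgroup of finite index in a cocompact Fuchsian triangle group $\Delta$, we give necessary and sufficient conditions for the existence of a symmetry, and show that none of them can be omitted. There are at most four conditions if $\Delta$ is non-arithmetic, and infinitely many if it is arithmetic. We also prove that in the normal case the conditions almost never hold: counted by genus, almost all quasiplatonic surfaces are asymmetric, and almost all orientably regular hypermaps are chiral.
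\end{abstract}

\section{Introduction}

A {\sl symmetry\/} of a compact Riemann surface $\mathcal S$ is an anticonformal involution. The surfaces which have one, called {\sl symmetric}, are those which can be defined over $\mathbb R$ as algebraic curves. The sphere is symmetric, and a torus is symmetric if and only if its $j$-invariant is real, so we consider surfaces of genus at least $2$.

Suppose that ${\mathcal S}={\mathbb H}/K$, where $K$ is a torsion-free subgroup of finite index in a cocompact Fuchsian triangle group
\[\Delta=\Delta(l,m,n)=\langle X,Y,Z\mid X^l=Y^m=Z^n=XYZ=1\rangle.\]
Then $\mathcal S$ carries a {\sl uniform dessin\/} $\mathcal D$ of type $(l,m,n)$, whose edges are the right cosets of $K$. Let $\Omega$ be the set of edges, and let $x,y$ be the permutations of $\Omega$ induced by $X,Y$. If $K$ is normal in $\Delta$ then $\mathcal D$ is {\sl regular\/} and $\mathcal S$ is {\sl quasiplatonic}. In that case Jones, Singerman and Watson~\cite[Thm~1.1]{JSW}, correcting a theorem of Singerman~\cite{Sin74}, proved that $\mathcal S$ is symmetric if and only if, after a cyclic permutation of the generators, $G=\Delta/K$ satisfies one of the following:
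\begin{enumerate}
\item[(1)] some automorphism of $G$ inverts $x$ and $y$;
\item[(2)] some automorphism of $G$ transposes $x$ and $y^{-1}$;
\item[(3)] the type is $(2n,2n,n)$, an automorphism $\gamma$ of $G$ transposes $x$ and $y$, and an automorphism of $\langle G,\gamma\rangle$ transposes $x$ and $x\gamma$.
\end{enumerate}
When $G$ is the full group $\Aut^+{\mathcal S}$ of conformal automorphisms, (1) and (2) suffice; see~\cite[Thm~1.2]{JSW} or~\cite[Thm~1.5.10]{BCGG}.

We will extend this theorem to all uniform dessins. Define a {\sl reversal\/} of $\Delta$ to be an orientation-reversing isometry $R$ of $\mathbb H$ such that $R^2\in\Delta$ and $\Delta_R:=\Delta\cap\Delta^R$ has finite index in $\Delta$. This index is the {\sl degree\/} $\deg R$. The {\sl class\/} of $R$ consists of the reversals in $\Delta R\Delta$. The group $\Gamma_R:=\langle\Delta_R,R\rangle$ contains $\Delta_R$ with index $2$. To $R$ we attach the following condition on $\mathcal D$:
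\begin{quote}
$C(R)$: \ the group $\Delta_R$ has an orbit of length $|\Omega|/\deg R$ on $\Omega$, on which its action extends to an action of $\Gamma_R$.
\end{quote}

\begin{thm}\label{uniform}
Let $\Delta$ be a cocompact Fuchsian triangle group.
\begin{enumerate}
\item[(a)] The surface carrying a uniform dessin of this type is symmetric if and only if the dessin satisfies $C(R)$ for some reversal $R$. The condition $C(R)$ depends only on the class of $R$.
\item[(b)] If $\Delta$ is non-arithmetic, there are at most four classes of reversals, as listed in Table~1.
\item[(c)] If $\Delta$ is arithmetic, there are infinitely many classes. If it is also maximal, with quaternion algebra $B$ over the field $\mathbb K$, the classes correspond bijectively to the non-zero ideals $\mathfrak n$ of ${\mathcal O}_{\mathbb K}$ coprime to the discriminant of $B$.
\item[(d)] For each class there are infinitely many uniform dessins of this type which satisfy its condition and that of no other class.
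\end{enumerate}
\end{thm}

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|l|l|l|}
\hline
Type of $\Delta$ & Type of $\Lambda$ & $|\Lambda:\Delta|$ & $P$ & Degrees of classes\\
\hline\hline
$(s,s,t)$, $s\ne t,2t,4t$ & $(2,s,2t)$ & $2$ & $C_2$ & $1,1$\\
$(n,n,n)$ & $(2,3,2n)$ & $6$ & $S_3$ & $1,1,1,1$\\
$(2n,2n,n)$ & $(2,4,2n)$ & $4$ & $D_4$ & $1,1,2$\\
$(4n,4n,n)$ & $(2,3,4n)$ & $6$ & $S_4$ & $1,1,4$\\
$(2,n,2n)$ & $(2,3,2n)$ & $3$ & $S_3$ & $1,2$\\
$(3,n,3n)$ & $(2,3,3n)$ & $4$ & $A_4$ & $1,3$\\
any other & same & $1$ & $1$ & $1$\\
\hline
\end{tabular}
\caption{Reversals of non-arithmetic triangle groups. Here $\Lambda$ is the maximal triangle group containing $\Delta$, inducing the group $P$ on the cosets of $\Delta$.}
\end{table}

Part~(a) is elementary; the substance lies in finding the conditions and proving that all are needed. In particular, a finite list of them suffices exactly when the type is not one of Takeuchi's arithmetic types~\cite{Tak1}. One can always replace $\Delta$ with a maximal triangle group containing it, so (b) and (c) cover every uniform dessin. Only finitely many conditions need testing for a given dessin (see \S3.2). The use of commensurators and Bruhat--Tits trees for uniform dessins is due to Girondo, Torres-Teigell and Wolfart~\cite{GTW}, who studied how many such dessins can lie on one surface.

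Our second theorem returns to the normal case, and shows how restrictive conditions (1)--(3) are. Let $Q(g)$ be the number of quasiplatonic surfaces of genus between $2$ and $g$, up to isomorphism, and let $Q_s(g)$ be the number of these which are symmetric. All logarithms are to base $2$.

\begin{thm}\label{rare}
As $g\to\infty$,
\[Q_s(g)\le g^{(27/56+o(1))\log g}\qquad\hbox{and}\qquad Q(g)\ge g^{(1/2-o(1))\log g}.\]
Hence $Q_s(g)/Q(g)\le g^{-(1/56-o(1))\log g}\to 0$. The same bounds hold for the numbers of reflexible regular dessins and of all regular dessins of genus between $2$ and $g$.
\end{thm}

Schlage-Puchta and Wolfart~\cite{SW} showed that $Q(g)$ has growth type $g^{\log g}$ (see also~\cite{BS}). This rests on the theory of normal subgroup growth, begun by Mann~\cite{Man} and Lubotzky~\cite{Lub}; see~\cite{Jai} for $p$-groups. The growth type cannot separate $Q_s$ from $Q$, since by~\cite{BS} the groups governing both have growth of that type, so we need control of the constants. Jones~\cite{Jon} constructed infinitely many chiral hypermaps of each non-spherical type, and Chen and Tang~\cite{CT} proved that chirality is generic when the automorphism group is $A_n$ or $S_n$. Theorem~\ref{rare} places no restriction on the group. Its proof uses the classification of finite simple groups. We do not claim that the constant $27/56$ is optimal, and the theorem does not settle the corresponding questions for maps or for a fixed type.

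\section{Combinatorial interpretation}

The group $\Delta_R$ has an orbit of length $|\Omega|/\deg R$ exactly when it contains a conjugate of $K$, that is, when $\mathcal D$ covers the dessin corresponding to the inclusion $\Delta_R\le\Delta$. The orbit is then a fibre of this covering. Condition $C(R)$ asks for a permutation $\tau$ of the fibre such that $\tau^2$ acts as $R^2$, and $\tau^{-1}a\tau$ acts as $a^R$ for each generator $a$ of $\Delta_R$.

For the reflection $T$ in the geodesic joining the fixed points of $X$ and $Y$, the group $\Gamma_T$ is the extended triangle group $\Delta^*$. Thus $C(T)$ asks for a permutation $\tau$ of $\Omega$, with $\tau^2=1$, inverting $x$ and $y$. When $l=m$, the reflection transposing these fixed points is another reversal of degree $1$, generating with $\Delta$ the group called $\Delta^\times$ in~\cite{JSW}; now $\tau$ must conjugate $x$ to $y^{-1}$. For regular dessins these are conditions (1) and (2). Condition~(3) is $C(R)$ for a reflection $R$ of degree $2$ in type $(2n,2n,n)$.

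The theorem in~\cite{JSW} says that for regular dessins no other reversals are needed. Theorem~\ref{uniform}(d) shows that this fails for uniform dessins of every arithmetic type, and of types $(4n,4n,n)$, $(2,n,2n)$ and $(3,n,3n)$.

\section{Groups commensurable with triangle groups}

Here we prove parts (b) and (c) of Theorem~\ref{uniform}. Every reversal lies in the commensurator $C$ of $\Delta$ in the isometry group $PGL_2({\mathbb R})$. Let $C^+$ be the orientation-preserving subgroup of $C$. By Margulis's theorem~\cite{Mar}, $C$ is discrete if $\Delta$ is non-arithmetic, and dense otherwise.

\subsection{Non-arithmetic groups}

By Singerman's list~\cite{Sin72}, a triangle group is maximal unless it has two equal periods or has type $(2,n,2n)$ or $(3,n,3n)$. It follows that each group $\Lambda$ in Table~1 is maximal, apart from the case $\Delta(4,8,8)<\Delta(2,4,8)$, which is arithmetic. Hence $C^+=\Lambda$ and $C=\Lambda^*$.

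In the first two rows $\Delta$ is normal in $\Lambda^*$, with quotient $P\times C_2$. In the next four rows, reducing the last period of $\Lambda$ to $2,4,2,3$ respectively gives an epimorphism onto the spherical triangle group $P$, and $\Delta$ is the inverse image of the cyclic subgroup $H$ generated by the last canonical generator. This epimorphism extends to the extended triangle groups. Put $H=1$ in the first two rows.

In the first five rows the image of $\Lambda^*$ is $P\times C_2$, where the central factor $C_2$ is generated by an orientation-reversing element. The classes of reversals therefore correspond to the double cosets $HuH$ in $P$ with $u^2\in H$. These are the self-paired suborbits of $P$ on the cosets of $H$, and their lengths are the degrees. The five actions are those of $C_2$ and $S_3$ on themselves, of $D_4$ on the vertices of a square, of $S_4$ on the vertices of an octahedron, and of $S_3$ on three points. Their self-paired suborbits have the lengths shown.

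In the sixth row the image of $\Lambda^*$ is $S_4$, and the orientation-reversing elements map to odd permutations. These form two double cosets of $H\cong C_3$, of sizes $3$ and $9$, and each contains a transposition. In the last row $C=\Delta^*$. This proves~(b).

\subsection{Arithmetic groups}

Now $C$ is dense and contains $T$, so it contains a non-discrete set of reflections. Each is a reversal. A finite union of double cosets $\Delta R\Delta$ with $R\in C$ is a finite union of cosets of $\Delta$, and is therefore discrete. So there are infinitely many classes.

Suppose that $\Delta$ is maximal. We use the following results of Borel~\cite{Bor}. The group $C$ is $B^\times/{\mathbb K}^\times$. For each prime $\p$ of $\mathbb K$ unramified in $B$, it acts on the tree ${\mathcal T}_\p$ whose vertices are the maximal orders of $B_\p$. Fix a maximal order $\mathcal O$ of $B$, with vertices $o_\p$. Let $\mathcal X$ be the set of families $v=(v_\p)$, where $v_\p$ is a vertex or edge-midpoint of ${\mathcal T}_\p$, and $v_\p=o_\p$ for almost all $\p$. Then stabilisers in $C$ of points of $\mathcal X$ are discrete, and every discrete group commensurable with $\Delta$ fixes a point of $\mathcal X$.

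We also use two results of Takeuchi~\cite{Tak2} on the algebras arising from triangle groups: all maximal orders of $B$ are conjugate, and the stabiliser of $o=(o_\p)$ in $C^+$ is a triangle group.

Since $\Delta^*$ is a maximal discrete group, it is the stabiliser of some $v\in\mathcal X$. Let $\Sigma$ be the finite set of primes for which $v_\p$ is a midpoint, and let ${\mathcal X}_\Sigma$ consist of the points of $\mathcal X$ with midpoints at exactly these primes. The {\sl distance\/} between $w,w'\in{\mathcal X}_\Sigma$ is the ideal $\prod\p^{d(w_\p,w'_\p)}$.

\begin{lemma}\label{trees}
The group $C^+$ is transitive on ${\mathcal X}_\Sigma$, and $\Delta$ is transitive on the points of ${\mathcal X}_\Sigma$ at any given distance from $v$.
\end{lemma}

\pf Colour each tree properly with two colours, and let $\pi:C\to\bigoplus_\p\Z/2\Z$ record where an element transposes the colours. All maximal orders are conjugate, so $\pi$ is onto. The group $B^1$ of elements of norm $1$ preserves orientation and colours. By strong approximation it is dense in the restricted product of the groups $SL_2({\mathbb K}_\p)$.

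In particular, the stabiliser of $o$ in $C^+$ fixes no other point of $\mathcal X$. Being a triangle group, it is normalised by a reflection, which therefore fixes $o$ and lies in $\ker\pi$. Thus $\pi|_{C^+}$ is also onto.

Let $w\in{\mathcal X}_\Sigma$. Choose $c\in C^+$ so that $cv$ and $w$ have the same colours outside $\Sigma$; we may prescribe $\pi(c)$ arbitrarily on $\Sigma$. Since $SL_2({\mathbb K}_\p)$ is transitive on edges and on the vertices of each colour, $bcv=w$ for some $b\in B^1$. This proves the first claim. Taking $w=v$, we see that $\Delta$ contains an element reversing any prescribed subset of the edges with midpoints $v_\p$.

Now let $w,w'$ be equidistant from $v$. After applying an element of $\Delta$ to $w$, we may assume that $w_\p$ and $w'_\p$ lie on the same side of $v_\p$ for each $\p\in\Sigma$. For every $\p$, some element of $SL_2({\mathbb K}_\p)$ then fixes $v_\p$ and sends $w_\p$ to $w'_\p$. So some element of $B^1$ fixes $v$ and sends $w$ to $w'$, and it lies in $\Delta$. \qed

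Since $\Delta^*$ fixes $v$, the map $R\mapsto Rv$ induces a bijection from the double cosets of $\Delta$ in $C\setminus C^+$ to the orbits of $\Delta$ on ${\mathcal X}_\Sigma$. By Lemma~\ref{trees} these correspond to the distances $\mathfrak n$. The points $Rv$ and $R^{-1}v$ are equidistant from $v$, so $\delta Rv=R^{-1}v$ for some $\delta\in\Delta$. Then $R\delta$ transposes $v$ and $Rv$, so its square lies in $\Delta$. Thus each of these double cosets contains a reversal, proving~(c).

The degree of the class of $\mathfrak n$ is the number of points at distance $\mathfrak n$ from $v$. Writing $q_\p$ for the norm of $\p$, this is
\[\prod_{\p^j\|{\mathfrak n},\ \p\notin\Sigma}(q_\p+1)q_\p^{\,j-1}\prod_{\p^j\|{\mathfrak n},\ \p\in\Sigma}2q_\p^{\,j}.\]
Condition $C(R)$ requires it to divide $|\Omega|$, which leaves finitely many ideals.

\subsection{Example of an arithmetic type}

For $\Delta=\Delta(2,3,7)$ we have ${\mathbb K}={\mathbb Q}(\cos 2\pi/7)$, no finite prime ramifies in $B$, and $\Sigma=\emptyset$. The degrees are $1,8,9,14,14,14,28,\ldots$. For the class of degree $8$, the group $\Delta_R$ has type $(3,3,7)$. By~\cite[Lemma~3.1]{JSW}, $\Gamma_R$ is then $\Delta^*(3,3,7)$ or $\Delta^\times(3,3,7)$. The latter lies in $\Delta^*(2,3,7)$ by~\cite[\S4.3]{JSW}, so it must be the former. The second condition for type $(2,3,7)$ therefore says that $\mathcal D$ arises by subdividing a dessin of type $(3,3,7)$ which satisfies $C(T)$ for that type.

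\section{Proof of Theorem~\ref{uniform}}

It remains to prove (a) and (d). Suppose that $R'$ is in the class of $R$. After conjugating in $\Delta$ we have $R'=R\delta$ with $\delta\in\Delta$. Then $R\delta R\in\Delta$, so $\delta\in R^{-1}\Delta R^{-1}=\Delta^R$. Hence $\delta\in\Delta_R$ and $\Gamma_{R'}=\Gamma_R$. Thus $C(R)$ depends only on the class.

\subsection{The conditions are sufficient}

Suppose that $C(R)$ holds. Let $\omega$ be an edge in the given orbit, and let $K'$ be its stabiliser in $\Delta$, a conjugate of $K$. The length of the orbit shows that $K'\le\Delta_R$. The groups $\Delta_R$ and $\Gamma_R$ are both transitive on this orbit, so the stabiliser of $\omega$ in $\Gamma_R$ contains $K'$ with index $2$ and is not contained in $\Delta_R$. Any of its orientation-reversing elements induces a symmetry of ${\mathbb H}/K'\cong\mathcal S$.

\subsection{The conditions are necessary}

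A symmetry of $\mathcal S$ lifts to an orientation-reversing isometry $R$ which normalises $K$, with $R^2\in K$. Then $K\le\Delta_R$, so $R$ is a reversal. The orbit of the edge $K$ under $\Delta_R$ has length $|\Omega|/\deg R$. The action on it extends to that of $\Gamma_R$ on the cosets of $\langle K,R\rangle$. This proves~(a).

\subsection{The conditions are independent}

Fix a reversal $R$. We will construct torsion-free subgroups $K\le\Delta_R$ of arbitrarily large finite index, such that ${\mathbb H}/K$ has a symmetry and the normaliser $N(K)$ in $PGL_2({\mathbb R})$ lies in $\Gamma_R$. By \S4.2 the corresponding dessin satisfies $C(R)$. If it also satisfies $C(R')$, then by \S4.1 some $\Delta$-conjugate of an element of $R'\Delta_{R'}$ normalises $K$, and so lies in $R\Delta_R$. Thus $R'$ is in the class of $R$, as required for~(d).

We first find a torsion-free subgroup $\Gamma_1$ of finite index in $\Gamma_R$ containing orientation-reversing elements. The group $\Gamma_R$ contains a glide reflection $u$, since otherwise $R$ would invert every element of the non-abelian group $\Delta_R$. Let $K_0\le\Delta_R$ be a torsion-free normal subgroup of finite index in $\Gamma_R$. Replacing $u$ with an odd power, we may assume that it has order $2^j$ modulo $K_0$. Surface groups are residually finite $2$-groups, so $K_0$ has a characteristic subgroup $K_1$ of $2$-power index not containing $u^{2^j}$. Put $\Gamma_1=\langle K_1,u\rangle$. Then $\Gamma_1/K_1$ is a cyclic $2$-group whose involution lies in $K_0/K_1$, so $\Gamma_1$ is torsion-free.

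Let $\Gamma_1^+$ be its orientation-preserving subgroup, and let ${\mathcal S}_1={\mathbb H}/\Gamma_1^+$, of genus $g_1$. Replacing $\Gamma_1$ with a normal subgroup of index $3$, we may assume that ${\mathcal S}_1$ has a fixed-point-free automorphism of order $3$. Then ${\mathcal S}_1$ is not hyperelliptic, since otherwise that automorphism would fix a point of the quotient sphere, and hence the points above it.

Let $L\le H^1({\mathcal S}_1,{\mathbb R})$ be the fixed space of the symmetry induced by $\Gamma_1$. This symmetry anticommutes with the Hodge star, so $H^1=L\oplus *L$. A conformal automorphism commutes with $*$. If it acts as a scalar on $L$, it therefore acts as $\pm1$ on $H^1$, and is the identity. Hence there is an integral class $\phi\in L$ which is not an eigenvector of any non-identity element of $\Aut^+{\mathcal S}_1$. The same is true of its reduction modulo any sufficiently large prime $q$.

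Take such a prime $q>84(g_1-1)$, and let $K$ be the kernel of $\phi:\Gamma_1^+\to\Z/q\Z$. Then $\Gamma_1/K\cong C_{2q}$, and the involution in this group is a symmetry of ${\mathcal S}={\mathbb H}/K$. We finish with a Sylow argument of the kind used by Accola~\cite{Acc}. The Hurwitz bound gives $|\Aut^+{\mathcal S}|\le 84q(g_1-1)<q^2$, so $\Gamma_1^+/K$ is a normal Sylow subgroup of $\Aut^+{\mathcal S}$. Every conformal automorphism of $\mathcal S$ therefore descends to an automorphism of ${\mathcal S}_1$ having $\phi\bmod q$ as an eigenvector, that is, to the identity. Thus $N(K)=\Gamma_1\le\Gamma_R$. \qed

\section{Proof of Theorem~\ref{rare}}

Notation in this section is independent of that in \S\S3 and 4. Let $F$ be the free group on $x,y$. Let $\Phi=F\rtimes\langle t\rangle$, where the involution $t$ acts as in condition (1) or (2). In case~(1), $\Phi$ is generated by the involutions $t$, $tx$ and $ty$. In case~(2) it is generated by $x$ and $t$.

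\begin{prop}\label{upper}
In each case, at most $2^{(27/56+o(1))k^2}$ subgroups of index at most $2^k$ in $F$ are normal in $\Phi$.
\end{prop}

\begin{prop}\label{lower}
The group $F$ has at least $2^{(1/2-o(1))k^2}$ normal subgroups of index at most $2^k$ modulo which $x$, $y$ and $xy$ have order at least $4$.
\end{prop}

These imply the theorem. If $\mathcal S$ is symmetric and quasiplatonic, then $\Aut^+{\mathcal S}$ has canonical generators satisfying (1) or (2). The kernel of the resulting epimorphism $F\to\Aut^+{\mathcal S}$ determines $\mathcal S$, is normal in $\Phi$, and has index at most $84g$. Reflexible dessins are treated in the same way, using~(1). This gives the upper bounds.

For $k=\lfloor\log g\rfloor$, the subgroups in Proposition~\ref{lower} give non-isomorphic regular dessins of genus between $2$ and $g$. Each surface arises from at most $(84g)^2$ of them, since each is the kernel of a homomorphism $F\to\Aut^+{\mathcal S}$. This gives the lower bounds.

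We use the following consequences of the classification of finite simple groups. There are at most two simple groups of any order. Each non-abelian simple group $T$ is $2$-generated, and its Schur multiplier is $2$-generated and of order less than $|T|$. In addition:
\begin{itemize}
\item[(A)] If $V$ is a faithful irreducible module for a finite group $H$, then $\dim H^2(H,V)\le 18.5\dim V$ \cite{GKKL}.
\item[(B)] There is a constant $c$ such that, for every finite $\F_p$-space $V$, the group $GL(V)$ has at most $|V|^{cd}$ conjugacy classes of irreducible $d$-generator subgroups \cite[Prop.~6.1]{JP}.
\end{itemize}

\subsection{Counting extensions}

In $H^2(W,A)$ below, $W$ acts trivially on $A$, while $F$ acts on both.

\begin{lemma}\label{step}
Let $F$ act on a finite group $W$. Suppose that $W$ is a direct power of a non-abelian simple group, or an irreducible $\F_pF$-module, or the restriction of an irreducible $\F_p\Phi$-module. Let $A$ be a finite $F$-module. Then
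\[|\Hom(W,A)|\,|H^2(W,A)^F|\le|A|^{\frac32\log|W|},\]
unless $|W|=2$ and $A$ has a composition factor of order $2$.
\end{lemma}

\pf If $W=T^m$ is non-abelian, then $\Hom(W,A)=0$ and $H^2(W,A)=\Hom(H_2(W),A)$ has order at most $|A|^{2m}$, which suffices.

Let $|W|=p^e$. The universal coefficient sequence is
\[0\to\Hom(W,A/pA)\to H^2(W,A)\to\Hom(\wedge^2W,A)\to0.\]
So the left side of the required inequality is at most $\prod_Vp^{ev+\varepsilon}$, where $V$ runs over the composition factors of $A$ of characteristic $p$, $v=\dim V$, and
\[\varepsilon=\dim\Hom_F(W,V)+\dim\Hom_F(\wedge^2W,V).\]

The $F$-module $W$ is cyclic: if it is irreducible for $\Phi$, any eigenvector of $t$ generates it. If $w$ is a generator, the $(e-1)$-dimensional space $w\wedge W$ generates $\wedge^2W$. Thus $\varepsilon\le ev$. This suffices for odd $p$, since $2<\frac32\log3$. If $|W|=2<|V|$ then $\varepsilon=0$. It remains to show that
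\begin{equation}\label{half}
\varepsilon\le ev/2\quad\hbox{if $p=2$ and $e\ge2$.}\tag{$*$}
\end{equation}

Over $\overline\F_2$, the module $W$ is a direct sum of pairwise non-isomorphic non-trivial irreducible $F$-modules, all of the same dimension $n$. (When $W$ is irreducible for $\Phi$, this uses Clifford theory for a normal subgroup of index $p$, \cite[Thm~8.11]{Nav}.) Likewise $V$ becomes multiplicity-free.

Suppose that $n\ge2$. If $\Hom_F(W,V)=0$, then
\[\varepsilon\le\dim\Hom_F(W,W^*\otimes V)\le ev/n\le ev/2.\]
Otherwise $V$ is a summand of $W$, with $v\ge e/2$, and its constituents have dimension $n$. Then
\[\varepsilon\le\frac1n\Bigl(v+\frac{e(e-1)}2\Bigr)\le\frac{ev}2.\]

Suppose that $n=1$. Then $W$ becomes a sum of distinct non-trivial characters $\lambda_1,\ldots,\lambda_e$, which are permuted by squaring. For any character $\nu$, the pairs $\{i,j\}$ with $i\ne j$ and $\lambda_i\lambda_j=\nu$ are disjoint. If $\nu=\lambda_l$, they avoid both $l$ and the index $i\ne l$ with $\lambda_i^2=\nu$. So $\nu$ has multiplicity at most $e/2$ in $W\oplus\wedge^2W$, and \eqref{half} follows. \qed

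\begin{lemma}\label{relations}
If $H=F/M$ is finite and $A$ is a finite $H$-module, then $|\Hom_F(M,A)|\le|A|^{\frac32\log|H|+21}$.
\end{lemma}

\pf By left exactness we may assume that $A$ is irreducible. For an $H$-module $V$ which is finite or is ${\mathbb Q}_2/\Z_2$ with trivial action, put $\chi(H,V)=|H^2(H,V)|/|H^1(H,V)|$. If $W$ is normal in $H$ and acts trivially on $V$, we claim that
\begin{equation}\label{chi}
\chi(H,V)\le\chi(H/W,V)\,|\Hom(W,V)|\,|H^2(W,V)^H|.\tag{$**$}
\end{equation}
To see this, put $Z=\Hom(W,V)$ and use the Lyndon--Hochschild--Serre spectral sequence. The five-term sequence gives
\[|E_\infty^{2,0}|=\chi(H/W,V)\,|H^1(H,V)|/|Z^H|.\]
Since $H/W$ is $2$-generated, $|E_2^{1,1}|=|H^1(H/W,Z)|\le|Z||Z^H|$. Finally $E_2^{0,2}=H^2(W,V)^H$. Multiplying gives \eqref{chi}.

Suppose that $|A|>2$. Apply \eqref{chi} and Lemma~\ref{step} to the successive chief factors of $H$ within $C_H(A)$, and then apply (A) to $H/C_H(A)$. We obtain $\chi(H,A)\le|A|^{\frac32\log|H|+18.5}$. The exact sequence
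\[0\to H^1(H,A)\to H^1(F,A)\to\Hom_F(M,A)\to H^2(H,A)\]
gives $|\Hom_F(M,A)|\le|A|^2\chi(H,A)$, as required.

If $|A|=2$ we bound the Schur multiplier instead, in the manner of Gasch\"utz, Neub\"user and Yen~\cite{GNY}. By Hopf's formula $M/[M,F]\cong\Z^2\oplus H_2(H)$, so
\[|\Hom_F(M,A)|\le4|H^2(H,V)|,\quad\hbox{where }V={\mathbb Q}_2/\Z_2.\]
Apply \eqref{chi} to the chief factors $W$ within $H'$; these steps do not change $H^1$. As $V$ is divisible, $H^2(W,V)=\Hom(H_2(W),V)$. Thus a factor of odd order contributes $1$, and a non-abelian factor contributes at most $|W|$. An abelian $2$-factor contributes $|W||\Hom_F(\wedge^2W,\F_2)|\le|W|^{3/2}$, by \eqref{half} if $|W|>2$ and trivially if $|W|=2$. The multiplier of the $2$-generator abelian group $H/H'$ has order at most $|H/H'|$. Hence $|H^2(H,V)|\le|H|^{3/2}$, which completes the proof. \qed

\subsection{Counting modules}

Let $A$ be a finite $\Phi$-module, with Sylow subgroups $A_p$. The images of the subgroups $A_p[p^i]$ form a flag in $A_p/pA_p$. For each $p$, choose a $\Phi$-composition series refining this flag. The resulting ordered lists of isomorphism classes of composition factors form a {\sl profile\/} of $A$. The next lemma is where the involutions in $\Phi$ produce a saving.

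\begin{lemma}\label{modules}
Let $A$ be a finite abelian group, and put $a=\log|A|$. At most $|\Aut\,A|\,2^{a^2/3+10a}$ homomorphisms $F\to\Aut\,A$ extend to $\Phi$-module structures with a given profile.
\end{lemma}

\pf It suffices to treat each prime separately. Let $|A|=p^m$, and let $\bar A=A/pA$ have dimension $n$. The image $S$ of $\Aut\,A$ in $GL(\bar A)$ is the stabiliser of the above flag. The kernel has order at most $|\Hom(A,pA)|\le p^{n(m-n)}$.

Let the profile be $V_1,\ldots,V_s$, of dimensions $e_1,\ldots,e_s$. All refinements of the flag with these dimensions are conjugate under $S$. Fix one, $0=\bar A_0<\cdots<\bar A_s=\bar A$. Write its stabiliser as $U\rtimes L$, where
\[L=\prod_i GL_{e_i}(p),\qquad|U|=p^{(n^2-\sum e_i^2)/2}.\]
At most $|L|$ homomorphisms $\Phi\to L$ give the modules $V_i$. Suppose that the lifts to $U\rtimes L$ of each of them have at most $\lambda$ distinct restrictions to $F$. Then there are at most $|S|\lambda/|U|$ possible actions of $F$ on $\bar A$. Lifting $x$ and $y$ to $\Aut\,A$, we find that the number to be estimated is at most
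\[|\Aut\,A|\;p^{n(m-n)}\lambda/|U|.\]
For odd $p$ take $\lambda=|U|^2$. Then $p^{n(m-n)}|U|\le p^{m^2/2}\le2^{a^2/3}$, since $2\log p>3$.

Now let $p=2$. Fix $\sigma\in L$ with $\sigma^2=1$. Let $\nu_i$ be the map induced by $\sigma-1$ on $V_i=\bar A_i/\bar A_{i-1}$, of rank $r_i\le e_i/2$. We count the lifts $1+\nu$ of $\sigma$ with $\nu^2=0$. Put $Y=\ker\nu$, and let $Y_i$ be the image of $Y\cap\bar A_i$ in $V_i$, of dimension $\kappa_i$. Then ${\rm im}\,\nu_i\le Y_i\le\ker\nu_i$. There are at most $\prod(e_i+1)\le2^n$ choices for the $\kappa_i$. Given these, there are successively at most
\begin{itemize}
\item $4\cdot2^{(\kappa_i-r_i)(e_i-r_i-\kappa_i)}$ choices for each $Y_i$;
\item $2^{\sum_{j<i}\kappa_i(e_j-\kappa_j)}$ choices for $Y$;
\item $2^{\sum_{j<i}(e_i-\kappa_i)\kappa_j}$ choices for the filtered map $\nu:\bar A/Y\to Y$ inducing the $\nu_i$.
\end{itemize}
With $\kappa=\sum\kappa_i$, the displayed exponents add up to $\kappa(n-\kappa)-\sum r_i(e_i-r_i)$. So the number of these lifts is at most
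\[2^{n^2/4-\frac12\sum r_ie_i+3n}.\]

In case~(2) there are $|U|$ lifts of $x$, so we can take $\lambda/|U|\le2^{n^2/4+3n}$. In case~(1) we apply the bound to all three generating involutions. Their ranks on $V_i$ add up to at least $\dim[V_i,\Phi]$, which is $e_i$ unless $V_i$ is trivial. Hence we can take $\lambda\le2^{3n^2/4-\frac12\sum e_i^2+10n}$, so that $\lambda/|U|\le2^{n^2/4+10n}$. In both cases the result follows from
\[n^2/4+n(m-n)\le m^2/3.\eqno\square\]

\subsection{The upper bound}

We now prove Proposition~\ref{upper}. Let $N\le F$ be normal in $\Phi$, and let $G=F/N$ have order at most $2^k$. Call a subgroup of $G$ {\sl invariant\/} if it is normalised by $\Phi$.

\medskip\noindent{\sl A self-centralising subgroup.} Choose a maximal abelian invariant subgroup $A$, and put $C_0=C_G(A)$. As long as $C_{i-1}\ne A$, choose a minimal invariant subgroup $P_i$ with $A<P_i\le C_{i-1}$, and put $C_i=C_{C_{i-1}}(P_i)$. The maximality of $A$ gives $Z(P_i)=A$, so $A\le C_i<C_{i-1}$. The process therefore stops with $C_r=A$ for some $r\ge0$.

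The subgroups $P_i$ commute with each other. The group $P=AP_1\cdots P_r$ is their central product over $A$, and $C_G(P)=Z(P)=A$. Each $W_i=P_i/A$ is a chief factor of $\Phi/N$. It is not cyclic, since $P_i$ is non-abelian, so Lemma~\ref{step} applies to it without exception.

Let $\rho:F\to\Aut\,P$ be the action by conjugation, and let $M$ be the inverse image of $P$ in $F$. Since $C_G(P)\le P$, we have $M=\rho^{-1}({\rm Inn}\,P)$. The projection $\phi:M\to P$ is $F$-equivariant, has kernel $N$, and is such that $\phi(m)$ induces $\rho(m)$ for each $m\in M$.

Fix these choices for each $N$. The {\sl shape\/} of $N$ consists of the isomorphism class of the abelian group $A$, a profile of $A$, and the list of isomorphism classes of the $\Phi$-groups $W_i$.

\medskip\noindent{\sl There are $2^{o(k^2)}$ shapes.} There are $2^{O(k)}$ choices for the abelian group $A$. The orders of the entries in the lists have product at most $2^k$, so there are $2^{O(k)}$ choices for these orders. A non-abelian entry $T^m$ of order $w$ has at most $w^2m!$ automorphisms, so there are $w^{O(\log k)}$ choices for it as a $\Phi$-group. The non-abelian entries thus contribute $2^{O(k\log k)}$.

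The other entries are irreducible modules of order at most $2^k$, on which $\Phi$ induces a $3$-generator group of order at most $2^{k+1}$. By (B), there are $2^{O(k)}$ such modules: we choose the image of $\Phi$ up to conjugacy, and then the images of the generators. For any fixed $b$, only boundedly many modules have order at most $2^b$, and at most $k/b$ entries are larger. So only $o(k)$ distinct modules occur in a shape. They can be chosen in $2^{o(k^2)}$ ways, and arranged in $k^{O(k)}$ ways.

\medskip\noindent{\sl Subgroups of a given shape.} Fix a shape, with models for the group $A$ and for the $F$-groups $W_i$. Put $a=\log|A|$ and $h_i=|\Hom(W_i,A)|$. For each class in $H^2(W_i,A)$, fix a central extension representing it. We count {\sl frames}, by which we mean the following data.
\begin{enumerate}
\item[(i)] An action of $F$ on $A$ which extends to $\Phi$ with the given profile.
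\item[(ii)] For each $i$, a class in $H^2(W_i,A)^F$, with extension $E_i$.
\item[(iii)] For each $i$, an action of $F$ on $E_i$ inducing the given actions on $A$ and $W_i$. These define an action $\rho$ on the central product $E$ of the $E_i$ over $A$ (where $E=A$ if $r=0$). We require that $Z(E)=A$, and that $M=\rho^{-1}({\rm Inn}\,E)$ has index at most $2^k/|E|$.
\item[(iv)] An $F$-equivariant epimorphism $\phi:M\to E$ such that each $\phi(m)$ induces $\rho(m)$.
\end{enumerate}
Lemma~\ref{modules} bounds the number of choices in (i). In (iii), each of $x$ and $y$ has $h_i$ lifts to $E_i$. Two maps in (iv) differ by an element of $\Hom_F(M,A)$, and $M$ acts trivially on $A$, so Lemma~\ref{relations} applies. The number of frames is therefore at most
\[|\Aut\,A|\,2^{a^2/3+10a}\cdot\prod_i\bigl(h_i^2\max|H^2(W_i,A)^F|\bigr)\cdot|A|^{\frac32(k-\log|E|)+21},\]
where the maximum is over the actions in (i).

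Each $N$ of this shape is the kernel of $\phi$ in at least $|\Aut\,A|\prod h_i$ frames. To see this, fix identifications of its factors $W_i$ with the models. We can identify its subgroup $A$ with the model in $|\Aut\,A|$ ways, and each way determines (i) and (ii). We can then identify each $P_i$ with $E_i$ compatibly in $h_i$ ways. Together these give an isomorphism $P\to E$, and hence (iii) and (iv). This isomorphism can be recovered from $\phi$, so the resulting frames are distinct.

Divide by $|\Aut\,A|\prod h_i$, and apply Lemma~\ref{step} to each $W_i$. Since $\log|E|=a+\sum\log|W_i|$, the number of subgroups $N$ of this shape is at most
\[2^{a^2/3+\frac32a(k-a)+31a}.\]
The function $a^2/3+\frac32a(k-a)$ has maximum $27k^2/56$, attained at $a=9k/14$. Summing over the shapes proves Proposition~\ref{upper}. \qed

\subsection{The lower bound}

Finally we prove Proposition~\ref{lower}. Let $J$ be the augmentation ideal of $\F_2F$, and let $D_i=F\cap(1+J^i)$. Then $[D_i,D_j]\le D_{i+j}$ and $D_i^2\le D_{2i}$, and $\bigoplus D_i/D_{i+1}$ is the free restricted Lie algebra on two generators over $\F_2$ \cite{Laz}. By Witt's formula, $d_i=\dim D_i/D_{i+1}\sim2^i/i$. The homogeneous part of degree $i$ of the ordinary free Lie algebra has codimension $O(2^{i/2})$ in $D_i/D_{i+1}$. For $i>1$ it is spanned by brackets of elements of degree $i-1$ with the generators.

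Fix $c\ge2$, and let $s\to\infty$. The group $V=D_s/D_{s+c}$ is elementary abelian. It is a module for
\[{\mathcal R}=\F_2F/J^c\cong\F_2\langle\xi,\eta\rangle/(\xi,\eta)^c,\qquad\xi=x-1,\quad\eta=y-1,\]
an algebra of dimension $2^c-1$. By the preceding remarks, $V$ has dimension $(2^c-1+o(1))d_s$, and is generated by $b=(1+o(1))d_s$ elements. Hence $V\cong(\F_2^b\otimes{\mathcal R})/Y$ with $\dim Y=o(d_s)$. Expanding a basis of $Y$ in a basis of $\mathcal R$ shows that $Y\le Y_0\otimes{\mathcal R}$, for some $Y_0\le\F_2^b$ of dimension at most $2^c\dim Y$. So $V$ maps onto a free $\mathcal R$-module of rank $(1-o(1))d_s$.

For large $k$, put $h=\lfloor k/(c+3)\rfloor$, and take the least $s$ with $d_s\ge1.1h$. Then $V$ maps onto ${\mathcal R}^h$, and
\[\log|F:D_s|=\sum_{i<s}d_i=(1+o(1))d_s\le3h.\]
Take a vector space with basis $e_{ij}$, where $1\le i\le h$ and $0\le j<c$. Let $\xi$ send $e_{ij}$ to $e_{i,j+1}$, or to $0$ if $j=c-1$. Let $\eta$ send $e_{ij}$ to an arbitrary combination of the $e_{i'j'}$ with $j'>j$. This gives $2^{h^2c(c-1)/2}$ structures of an $\mathcal R$-module generated by the elements $e_{i0}$. The corresponding epimorphisms from ${\mathcal R}^h$ have distinct kernels, because the kernel determines the basis $e_{ij}=e_{i0}\xi^j$ and the matrix of $\eta$.

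These kernels lift to distinct normal subgroups of $F$, contained in $D_s$, of index at most $2^{(c+3)h}\le2^k$. Modulo $D_s$, each of $x$, $y$ and $xy$ has order at least $s$. As $k\to\infty$, the exponent $h^2c(c-1)/2$ is asymptotic to $k^2c(c-1)/(2(c+3)^2)$. Since $c$ is arbitrary, this proves Proposition~\ref{lower}, and with it Theorem~\ref{rare}. \qed

\end{document}
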